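\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumptions}[theorem]{Assumptions}
\newcommand{\eps}{\varepsilon}
\newcommand{\GE}{\mathcal{GE}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\plog}{\operatorname{polylog}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Sobolev inequalities on geometric graphs,\\ down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

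\begin{document}
\maketitle

\begin{abstract}
Sobolev inequalities measure how strongly a discrete variation on a geometric graph suppresses spikes. Mercer and van Gennip proved such inequalities when the vertices approximate a continuum measure within a small multiple of the length scale of the graph. Their condition on the length scale is necessary when the vertex weights are comparable. We find the order of the best constant for arbitrary weights, which solves their open problem, and we find the optimal size of the small multiple. For independent samples from a density on a Lipschitz domain we remove the approximation hypothesis. For subcritical exponents the same formula then holds on the largest component at all length scales above the percolation threshold, and on the whole graph exactly from the connectivity threshold onwards. At the critical exponent the best constant diverges. We find its order, which falls from $(\log n)^{2/p}$ to $(\log n)^{1/d}$ at the connectivity threshold.
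\end{abstract}

\section{Introduction}

We determine, up to constant factors, the best constant in the graph Sobolev inequality \eqref{eq:sob}. The main results are Theorem~\ref{thm:det}, for deterministic vertex sets, and Theorems~\ref{thm:rand} and~\ref{thm:jump}, for random point clouds. We first sketch the setting, which Section~\ref{sec:geo} makes precise.

Let $\Omega\subset\RR^d$ be a bounded Lipschitz domain with a probability measure $\mu$. Let $V_n\subset\Omega$ be finite sets with probability measures $\mu_n$, whose smallest and largest vertex masses are $\Lambda_n^-$ and $\Lambda_n^+$. Write $\|\cdot\|_p$ for the norm of $L^p(V_n;\mu_n)$. For a kernel $\eta$ and a length scale $\eps$, put $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and
\[
\GE^p_{n,\eps}(u):=\frac1{\eps^{p}}\sum_{x,y\in V_n}\eta_\eps(|x-y|)\,|u(x)-u(y)|^p\mu_n(x)\mu_n(y).
\]
Let $C_n(\eps)$ be the least constant such that, for all $u:V_n\to\RR$,
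\begin{equation}\label{eq:sob}
\|u\|_q\le C_n(\eps)\,\|u\|_{1,p},\qquad \|u\|_{1,p}:=\|u\|_p+\GE^p_{n,\eps}(u)^{1/p}.
\end{equation}
How large is $C_n(\eps)$, and for which sequences $(\eps_n)$ is $C_n(\eps_n)$ bounded? Throughout the paper
\[
1\le p<q\le\infty,\qquad \gamma:=\frac1p-\frac1q\le\frac1d,\qquad\text{with }\gamma<\frac1d\text{ if }q=\infty .
\]
For these exponents $W^{1,p}(\Omega)$ embeds in $L^q(\Omega)$. We call $\gamma=1/d$ the critical case.

Mercer and van Gennip \cite[Theorem 5.10]{MvG} treat $p<d$. They assume that $\mu$ can be transported onto $\mu_n$ with displacement at most $K\eps_n$, where $K$ is small in terms of $\Omega$ and $\eta$, and that $\eta$ has a moment of order above $q$. They show that $C_n(\eps_n)$ is bounded if
\[
\eps_n(\Lambda_n^-)^{-\gamma}\,(\Lambda_n^+/\Lambda_n^-)^{1/p+1/q}
\]
is bounded, and that this is necessary when $\Lambda_n^+\asymp\Lambda_n^-$. Their Theorem 5.15 is the analogue for $p>d$. A necessary and sufficient condition for general weights is left open in \cite[Section 6.5.1]{MvG}.

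Theorem~\ref{thm:det} answers this question. For every integrable kernel,
\[
C_n(\eps_n)\asymp1+\eps_n(\Lambda_n^-)^{-\gamma}
\]
as soon as $K$ is less than half the radius of the support of $\eta$. The factor one half cannot be raised, and kernels of unbounded support allow every $K$. The same proof establishes the H\"older estimate conjectured in \cite[Section 6.5.2]{MvG}.

For $n$ independent samples, however, a transport hypothesis excludes the sparsest graphs. It forces the mean degree, which is of order $\lambda:=n\eps^d$, to be at least a multiple of $\log n$. In the plane it even forces $\eps$ to exceed the connectivity threshold $s_n$ by a factor of order $(\log n)^{1/4}$; see \cite[Sections 4 and 6.3]{MvG}. Most of this paper is devoted to removing it. Let $d\ge2$ and $\eta=\mathbf 1_{[0,1]}$, and let $C_n^\circ(\eps)$ be the best constant on the largest component. For all length scales above the percolation threshold we obtain the following.
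\begin{itemize}
\item If $\gamma<1/d$, then $C_n^\circ(\eps)\asymp1+\eps n^\gamma$. Consequently, almost surely, $C_n(\eps_n)$ is bounded if and only if $\eps_nn^\gamma$ is bounded and $\eps_n\ge s_n$ for all large $n$. The choice $\eps_n=s_n$ is allowed.
\item If $\gamma=1/d$, then for each $\delta>0$, with probability tending to one,
\begin{equation}\label{eq:crit}
C_n^\circ(\eps)\asymp
\begin{cases}
\lambda^{2/p}\left(\dfrac{\log n}{\lambda}\right)^{1-\frac{p-1}{(d-1)p}},&\eps\le(1-\delta)s_n,\\[2ex]
\lambda^{1/d},&\eps\ge(1+\delta)s_n .
\end{cases}
\end{equation}
\end{itemize}

The proof for random point clouds has three parts.
\begin{enumerate}
\item We group the points into small cells and the cells into blocks. Most blocks are well connected, including those at the boundary of $\Omega$.
\item We split a function into two pieces. The superlevel sets of the first have only large components, so isoperimetry controls it without loss. The second lives on small sets, and we control it along short paths.
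\item We show that the second estimate is attained by clusters that hang from the rest of the graph by a thin path.
\end{enumerate}

Several related results are known. The case $p>d$ goes back to Slep\v{c}ev and Thorpe \cite{ST}. Isoperimetry on lattice percolation clusters is studied in \cite{BM,MR,Pete}, and we use the renormalisation scheme of that literature. For random geometric graphs of constant intensity above the percolation threshold, Kiwi, Martinez and Mitsche \cite{KMM} (in a cube) and Haaland and \v{S}arkovi\'c \cite{HS} (in a torus) prove isoperimetric inequalities for sets of polylogarithmic size and larger. Armstrong and Dario \cite[Proposition 3.4]{AD} prove a Sobolev inequality on lattice clusters whose random weights can be removed at a small loss in the exponent; see \cite{AV} for the corresponding theory on Poisson clouds. For a constant density on a cube, our subcritical upper bound is close to what these works give. They do not treat Lipschitz domains with measurable densities, and they do not give the orders in \eqref{eq:crit}. A jump at the connectivity threshold was found for the cover time in \cite{MM}.

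The sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:graph} contains three lemmas on finite graphs.
\item Section~\ref{sec:geo} fixes the setting and describes the geometry of a random point cloud.
\item Section~\ref{sec:ineq} states and proves the main theorems.
\item Section~\ref{sec:disc} discusses the results and lists the cases we leave open.
\item Appendix~\ref{app:loc} proves the estimate for a single block, and Appendix~\ref{app:counter} shows that the bound on $K$ is optimal.
\end{itemize}

\section{Graph theory and notation}\label{sec:graph}

All graphs are finite and simple. For a function $f$ on the vertices and an edge $ab$ we write $|\nabla f|=|f(a)-f(b)|$. A vertex set is connected if it induces a connected subgraph. Given a set $E'$ of edges, $\partial'A$ is the set of those with exactly one end in $A$.

For $d\ge2$ we give the box $\BB=\{1,\dots,m\}^d$ the $\ell^\infty$ distance. Its elements are called sites, and two sites are adjacent if they are at distance one. The first lemma is standard, and the proof is that of Tim\'ar \cite{Timar}.

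\begin{lemma}\label{lem:bdry}
Let $S\subset\BB$ be non-empty and connected, and let $W$ be a component of $\BB\setminus S$. Then the set $\partial W$ of sites of $W$ adjacent to $S$ is connected.
\end{lemma}

\begin{proof}
Suppose $\partial W$ splits into non-empty sets $Y,Y'$ with no edge between them. Let $F$ be the set of edges from $Y$ to $S$. If a triangle contains an edge of $F$, its third vertex is in $Y\cup S$, so it contains exactly two.

Modulo two, every cycle in $\BB$ is a sum of triangles. Indeed, unit cubes are cliques, and every cycle of axis-parallel edges is a sum of unit squares. So every cycle contains an even number of edges of $F$. But a cycle that goes from $S$ to $Y$, then within $W$ to $Y'$, and then back through $S$ contains exactly one.
\end{proof}

The function $g$ in the next lemma is a version of the area opening from image processing \cite{Vincent}.

\begin{lemma}\label{lem:open}
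Let $H$ be a graph with positive vertex masses $\nu$, in which some connected sets are called large. Assume that connected supersets of large sets are large, that all balls of radius $\varrho$ are large, and that connected sets which are not large have mass at most $\mathfrak m$. Then for every $f\ge0$ there is a $g$ such that $0\le g\le f$, $|\nabla g|\le|\nabla f|$ on every edge, all components of all sets $\{g>t\}$ are large, and
\[
\|f-g\|_{L^q(\nu)}\le\mathfrak m^{1/q}\varrho^{1-1/p}\Big(\sum_{E(H)}|\nabla f|^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $g(a)$ be the maximum of $\min_Af$ over large sets $A\ni a$, and put $h=f-g\ge0$. On a maximising set we have $g\ge g(a)$, so the components of $\{g>t\}$ are large.

Let $ab$ be an edge with $g(a)>g(b)$. Adding $b$ to a maximising set for $a$ gives $g(b)\ge\min\{g(a),f(b)\}$. Hence $h(b)=0$ and $0<g(a)-g(b)\le f(a)-f(b)$. It follows that $|\nabla g|\le|\nabla f|$ and $|\nabla h|\le|\nabla f|$ on every edge, and that $g$ is constant on each component $A$ of $\{h>0\}$.

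Since $\min_Af$ exceeds this constant, $A$ is not large. So $\nu(A)\le\mathfrak m$, and each vertex of $A$ is joined to a zero of $h$ by a path of at most $\varrho$ edges, all meeting $A$. H\"older's inequality gives
\[
\max_Ah\le\varrho^{1-1/p}\Big(\sum_{\text{edges meeting }A}|\nabla f|^p\Big)^{1/p}.
\]
No edge meets two such components and $q\ge p$, so the claim follows.
\end{proof}

We pass from isoperimetry to Sobolev inequalities by Maz'ya's truncation method \cite{Mazya}.

\begin{lemma}\label{lem:trunc}
Let $\nu$ be positive vertex masses of total at most one, let $E'$ be a set of edges, and let $g\ge0$. Assume that every vertex set $A$ meets at most $C_0\eps^{-d}\nu(A)$ edges of $E'$, and that
\[
\nu(\{g>t\})^{1-1/d}\le C_0\,\eps^{d-1}|\partial'\{g>t\}|\qquad\text{for all }t\ge0.
\]
Then $\|g\|_{L^q(\nu)}^p\le C\eps^{d-p}\sum_{E'}|\nabla g|^p$, where $C$ depends only on $C_0,d,p,q$.
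\end{lemma}

\begin{proof}
For $j\ge0$ let $t_j$ be the least $t\ge0$ with $\nu(\{g>t\})\le2^{-j}$. Put $g_j=\min\{(g-t_j)_+,t_{j+1}-t_j\}$ and $\delta_j^p=\eps^{d-p}\sum_{E'}|\nabla g_j|^p$. Since $\sum_j|\nabla g_j|=|\nabla g|$, we have $\sum_j\delta_j^p\le\eps^{d-p}\sum_{E'}|\nabla g|^p$. Integrating the hypothesis over $[t_j,t_{j+1})$ and applying H\"older's inequality gives
\[
(t_{j+1}-t_j)2^{-(j+1)(1-1/d)}\le C_0\eps^{d-1}\sum_{E'}|\nabla g_j|\le C2^{-j(1-1/p)}\delta_j .
\]
Thus $t_{j+1}-t_j\le C2^{j(1/p-1/d)}\delta_j$. If $q=\infty$, then $p>d$ and we sum over $j$. If $q<\infty$, then $\gamma\le1/d$ gives
\[
2^{-j/q}t_{j+1}\le C\sum_{i\le j}2^{-(j-i)/q}\delta_i .
\]
As $\|g\|^q_{L^q(\nu)}\le\sum_j2^{-j}t_{j+1}^q$, Young's inequality yields $\|g\|_{L^q(\nu)}\le C\|\delta\|_{\ell^q}\le C\|\delta\|_{\ell^p}$.
\end{proof}

\section{Geometric graph setting and combinatorics}\label{sec:geo}

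Let $\Omega\subset\RR^d$ be bounded and open with Lipschitz boundary. In particular
\begin{equation}\label{eq:dens}
|B(x,h)\cap\Omega|\ge ch^d\qquad\text{for }x\in\Omega,\ 0<h\le1.
\end{equation}
Let $\mu$ have a measurable density $\rho$. All vertex masses are positive and all length scales lie in $(0,1]$. The graph $\GG_{n,\eps}$ joins distinct points of $V_n$ at distance at most $\eps$. The connectivity threshold $s_n$ is the least $\eps$ for which this graph is connected. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, never depend on $n$, $\eps$ or $u$. We write $\plog$ for a quantity bounded by a fixed power of $\log n$.

\begin{assumptions}\label{ass}
We keep the numbering of \cite{MvG}.
\begin{enumerate}
\item[(i)] There are Borel maps $T_n:\Omega\to V_n$ with $T_n\#\mu=\mu_n$ and $\sup_x|T_n(x)-x|\le K\eps_n$.
\item[(ii)] The kernel $\eta\ge0$ is non-increasing and continuous at $0$, and $\eta(0)>0$. We put $R:=\sup\{t:\eta(t)>0\}\in(0,\infty]$.
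\item[(iii)] We have $1/D\le\rho\le D$ for some constant $D$.
\end{enumerate}
\end{assumptions}

The rest of this section concerns the \emph{random setting}. There $d\ge2$, $\Omega$ is connected, (iii) holds, and $\eta=\mathbf 1_{[0,1]}$. The set $V_n$ consists of the first $n$ terms of an i.i.d.\ sequence with law $\mu$, and $\mu_n$ is its empirical measure. Let $\lambda_c$ be the critical intensity for percolation of the unit-distance graph on a Poisson process in $\RR^d$. We fix any $\lambda_0$ with
\[
\lambda_0\operatorname{ess\,inf}\rho>\lambda_c ,
\]
and consider length scales with $\lambda=n\eps^d\ge\lambda_0$. The largest component of $\GG_{n,\eps}$ is denoted by $\cC$. We let $C_n^\circ(\eps)$ be the best constant in \eqref{eq:sob} for functions that vanish outside $\cC$.

\begin{remark}\label{rem:typ}\rm
Call an event \emph{typical} if it fails with probability $O(n^{-10})$ for a Poisson process of intensity $n\mu$, uniformly over the range of $\eps$ considered. This process has exactly $n$ points with probability $\asymp n^{-1/2}$. By the Borel--Cantelli lemma, almost surely for large $n$, a typical event holds for $V_n$ at every $\eps\in n^{-6}\mathbb N$ in its range.

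Two given pairs of sample points have distances within $n^{-6}$ of each other with probability $O(n^{-6})$. So almost surely, for large $n$, this happens for no two pairs. Every $\GG_{n,\eps}$ then equals $\GG_{n,\eps'}$ for some $\eps'\in n^{-6}\mathbb N$ with $|\eps-\eps'|\le n^{-6}$. It is therefore enough to prove our estimates for a fixed $\eps$ on a typical event. The ends of the ranges cause no difficulty, because each range can be widened slightly.
\end{remark}

An \emph{$h$-tiling} is the Voronoi partition of $\Omega$ generated by a maximal $h$-separated subset. Its tiles have diameter at most $2h$ and, by \eqref{eq:dens}, volume $\asymp h^d$. For dense graphs we use a change of density due to Calder and Garc\'ia Trillos \cite{CGT}.

\begin{lemma}\label{lem:dense}
Let $\omega_+$ be a large constant and $\lambda\ge\omega_+\log n$. On a typical event, (i) holds with $K=1/4$ once $\mu$ is replaced by a suitable measure that satisfies (iii) with a fixed constant. On this event $\GG_{n,\eps}$ is connected.
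\end{lemma}

\begin{proof}
By Chernoff's bound, typically every tile of an $\eps/8$-tiling holds $\asymp\lambda$ points. Spread the $\mu_n$-mass of each tile uniformly over it. Then cut the tile into pieces of equal volume, and send one piece to each of its points. Points of $\Omega$ within distance $\eps/2$ have equal or adjacent images, so the graph is connected.
\end{proof}

From now on $\lambda_0\le\lambda\le\omega_+\log n$. By straightening the boundary and using compactness, we find $\delta_0>0$ and finitely many $M$-bi-Lipschitz homeomorphisms $\Phi$ of $\RR^d$, called \emph{charts}, with two properties. Each $U=\Phi((0,1)^d)$ lies in $\Omega$. For each $x\in\Omega$, some chart satisfies
\begin{equation}\label{eq:chart}
B(x,\delta_0)\cap\Omega\subset\Phi((0,\tfrac12)^d).
\end{equation}

Fix a chart and an integer $r>M':=4M^2\sqrt d$. Put $m=\lceil2M\sqrt d/(r^2\eps)\rceil$. We will take $r\le\plog$, so $m\to\infty$. Divide $(0,1)^d$ into $m^d$ equal cubes called \emph{blocks}, indexed by $\BB$. Divide each block into $r^{2d}$ equal cubes called \emph{cells}. We use the same names for their images under $\Phi$. Cells have volume $\asymp\eps^d$. Any two points in equal or face-adjacent cells are within distance $\eps$. In chart coordinates, an edge of $\GG_{n,\eps}$ is at most $M'$ cell sides long.

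Let $H$ be the graph whose vertices are the occupied cells, two being adjacent if they contain adjacent points. It has bounded degree. Since cells are cliques, its components correspond to those of the subgraph of $\GG_{n,\eps}$ induced on $U$. Let $Q_z^k$ be the union of the blocks within distance $k$ of the site $z$.

\begin{definition}
A site $z$ is regular if $H$ has a vertex $\sigma_z$ in $Q_z^0$ with two properties. The component of $\sigma_z$ is not contained in $Q_z^3$. Every vertex in $Q_z^1$ whose component is not contained in $Q_z^2$ is joined to $\sigma_z$ by a path in $Q_z^2$.
\end{definition}

Regularity depends only on the points in $Q_z^4$. If $z,z'$ are adjacent and regular, then $\sigma_z$ and $\sigma_{z'}$ are joined in $Q_{z'}^2$. The following lemma is proved in Appendix~\ref{app:loc}.

\begin{lemma}\label{lem:reg}
For the Poisson process, a site fails to be regular with probability at most $Ce^{-cr}$, uniformly in $\lambda\ge\lambda_0$ and $m\ge9$.
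\end{lemma}

\begin{lemma}\label{lem:giant}
Typically, every ball of radius $\eps$ holds $O(\log n)$ points, $\cC$ has diameter at least $c$, and every other component has diameter $O((\log n)^4\eps)$ and $\plog$ vertices.
\end{lemma}

\begin{proof}
The first claim is Chernoff's bound. Take $r=\lceil(\log n)^2\rceil$. Typically all sites of all charts are regular. In each chart the $\sigma_z$ then lie in one component, which contains every path in $U$ of diameter at least $C(\log n)^4\eps$. If two charts overlap, the paths between the $\sigma_z$ of one chart give a path of diameter at least $c$ inside the overlap. So the two components agree. Since $\Omega$ is connected, all charts give the same component. It has $\gtrsim1/\eps$ vertices. By \eqref{eq:chart} every other component has diameter $O((\log n)^4\eps)$, and hence $\plog$ vertices.
\end{proof}

Now let $r$ be a large constant, and let $\lambda_1$ be a constant that is large in terms of $r$. If $\lambda\le\lambda_1$, call a site \emph{good} if it is regular. If $\lambda>\lambda_1$, call $z$ good if each cell in $Q_z^4$ holds at least half its expected number of points; this implies regularity. Other sites are \emph{bad}. Given $\theta>0$, Lemma~\ref{lem:reg} and Chernoff's bound let us choose $r,\lambda_1$ so that
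\[
\PP(z\text{ is bad})\le\min\{\theta,e^{-c\lambda}\}.
\]

Sites at mutual distance at least $9$ are independent. So $k$ given sites include at least $k/2$ bad ones with probability at most $2^k\min\{\theta,e^{-c\lambda}\}^{k/(2\cdot17^d)}$. Their blocks hold more than $C'\lambda k$ points with probability at most $e^{-C'\lambda k}$, for every large constant $C'$. There are at most $CnC_d^k$ connected sets of $k$ sites, where $C_d$ depends only on $d$. We fix $\theta$ small in terms of $d$, and then a large constant $B$, and we put
\[
L:=\lceil B\log n/\lambda\rceil\ge5^d .
\]
A union bound shows that typically
\begin{equation}\label{eq:peierls}
\begin{gathered}
\text{every connected $S\subset\BB$ with $|S|\ge L$ has at most $|S|/2$ bad sites,}\\
\text{and its blocks hold $O(\lambda|S|)$ points.}
\end{gathered}
\end{equation}

For a vertex set $A$ of $H$, let $\nu(A)$ be its $\mu_n$-mass and let $\tr A$ be the set of sites whose blocks meet it. Let $P(A)$ be the largest cardinality of a projection of $\tr A$ onto a coordinate hyperplane. Call $A$ \emph{large} if it is connected and $P(A)\ge L$. Let $E'$ be the set of edges of $H$ that lie in $Q_z^2$ for some good $z$. Their ends have mass $\gtrsim\eps^d$, in both ranges of $\lambda$. Part (c) below follows the argument of Antal and Pisztora \cite{AP}.

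\begin{lemma}\label{lem:comb}
Assume \eqref{eq:peierls}.
\begin{enumerate}
\item[(a)] Every connected $A$ satisfies $\nu(A)\lesssim\eps^d\max\{P(A),L\}^{d/(d-1)}$.
\item[(b)] If $A$ is large and $\tr A$ avoids the faces $\{z_i=m\}$, $1\le i\le d$, then $|\partial'A|\gtrsim P(A)$.
\item[(c)] If the trace of the component of a vertex $a$ has diameter at least $2L$, then the ball of radius $CL$ about $a$ in $H$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Loomis--Whitney inequality gives $|\tr A|\le P(A)^{d/(d-1)}$. Apply \eqref{eq:peierls} to $\tr A$, first enlarging it to $L$ sites if necessary.

(b) Let $W$ be the component of $\BB\setminus\tr A$ that contains these faces. Each coordinate line that meets $\tr A$ also meets $\partial W$, so $|\partial W|\ge P(A)\ge L$. By Lemma~\ref{lem:bdry} and \eqref{eq:peierls}, at least half of the sites of $\partial W$ are good. For such a site $z$, the set $A$ meets $Q_z^1$, is not contained in $Q_z^2$, and does not contain $\sigma_z$. Regularity gives an edge of $\partial'A$ in $Q_z^2$. Each edge arises from at most $5^d$ sites.

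(c) Choose $b$ in the component of $a$ such that their sites are at distance exactly $L$. Join these sites by a path $S_0$ of $L+1$ sites. Let $S$ be the union of $S_0$ and all components of the set of bad sites that meet or are adjacent to $S_0$. All good sites of $S$ lie in $S_0$, so $|S|\le2(L+1)$ by \eqref{eq:peierls}. All sites outside $S$ and adjacent to it are good.

Take a path from $a$ to $b$ in $H$. Each of its maximal excursions outside the blocks of $S$ stays in one component $W$ of $\BB\setminus S$, and begins and ends at sites $z,z'\in\partial W$. By regularity its ends are joined to $\sigma_z$ and $\sigma_{z'}$ within $Q_z^2$ and $Q_{z'}^2$. By Lemma~\ref{lem:bdry}, $\sigma_z$ is joined to $\sigma_{z'}$ within distance $2$ of $\partial W$. Replacing all excursions, we join $a$ to $b$ within distance $3$ of $S$. This region has $O(L)$ cells, so $b$ lies in the ball of radius $CL$ about $a$. Since $d\ge2$, a connected set whose trace has diameter at least $L$ is large.
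\end{proof}

\section{Graph functional inequalities}\label{sec:ineq}

\subsection{Graph Sobolev inequalities for arbitrary weights}

In this subsection $d\ge1$ and the vertex sets are deterministic.

\begin{theorem}\label{thm:det}
Assume (i) with $K<R/2$, (ii) and (iii). Then $C_n(\eps_n)\lesssim1+\eps_n(\Lambda_n^-)^{-\gamma}$. If also $\int_0^\infty\eta(t)t^{d-1}dt<\infty$, then
\[
C_n(\eps_n)\asymp1+\eps_n(\Lambda_n^-)^{-\gamma},
\]
so \eqref{eq:sob} holds uniformly in $n$ if and only if $\eps_n(\Lambda_n^-)^{-\gamma}$ is bounded. The implied constants depend only on $\Omega,D,\eta,K,p,q$.
\end{theorem}

We mollify the lifted function, as in \cite{AB,GTS,MvG}. Normalising the mollifier, as in \cite{BIK}, makes an extension operator unnecessary.

\begin{proof}
Write $\eps=\eps_n$ and $\tilde u=u\circ T_n$. Choose $R'\in(2K,R)$ and put $h=\min\{R'-2K,1\}\eps$. Let $J\ge0$ be smooth, supported in $B(0,1)$ and positive at $0$. For $x\in\Omega$ define
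\[
k(x,y)=\frac{J((x-y)/h)}{\int_\Omega J((x-y')/h)\,dy'},\qquad v(x)=\int_\Omega k(x,y)\tilde u(y)\,dy .
\]
By \eqref{eq:dens}, $k+h|\nabla_xk|\lesssim h^{-d}\mathbf 1_{|x-y|\le h}$. Moreover $\int_\Omega k\,dy=1$ and $\int_\Omega\nabla_xk\,dy=0$. If $|x-y|\le h$, then $|T_n(x)-T_n(y)|\le R'\eps$, and $\eta(R')>0$. H\"older's inequality and (iii) therefore give
\begin{equation}\label{eq:pointwise}
|\tilde u(x)-v(x)|+\eps|\nabla v(x)|\lesssim h^{-d}\int_{B(x,h)\cap\Omega}|\tilde u(x)-\tilde u(y)|\,dy\lesssim F(T_n(x)),
\end{equation}
where
\[
F(a)^p:=\sum_{b\in V_n}\eta_\eps(|a-b|)|u(a)-u(b)|^p\mu_n(b).
\]
Since $\|F\|_p=\eps\,\GE^p_{n,\eps}(u)^{1/p}$, we obtain $\|v\|_{W^{1,p}(\Omega)}\lesssim\|u\|_{1,p}$. The classical Sobolev inequality then gives $\|v\|_{L^q(\Omega)}\lesssim\|u\|_{1,p}$. Next, $\|F\|_\infty\le(\Lambda_n^-)^{-1/p}\|F\|_p$, so by \eqref{eq:pointwise} and interpolation
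\[
\|\tilde u-v\|_{L^q(\Omega;\mu)}\lesssim\|F\|_q\le(\Lambda_n^-)^{-\gamma}\|F\|_p\le\eps(\Lambda_n^-)^{-\gamma}\|u\|_{1,p}.
\]
This proves the upper bound.

Constant functions give $C_n(\eps)\ge1$. For the other lower bound, (i) and (iii) give, for every vertex $a$,
\[
\sum_b\eta_\eps(|a-b|)\mu_n(b)\le D\int_{\RR^d}\eta((|z|-K)_+)\,dz<\infty .
\]
Hence the indicator $u$ of a vertex of mass $\Lambda_n^-$ satisfies $\|u\|_{1,p}\lesssim\eps^{-1}(\Lambda_n^-)^{1/p}$, while $\|u\|_q=(\Lambda_n^-)^{1/q}$.
\end{proof}

Let $\mathbf d_n$ be the graph distance of $\GG_{n,\eps_n}$. Following \cite[Section 6.5.2]{MvG}, put
\[
|u|_\alpha=\max_{x\ne y}\frac{|u(x)-u(y)|}{(\eps_n\mathbf d_n(x,y))^{\alpha}} .
\]
The conjecture made there for this seminorm is the case $\Lambda_n^-\asymp|V_n|^{-1}$ of the following result.

\begin{corollary}\label{cor:holder}
Let $p>d$ and $0<\alpha\le1-d/p$. Under all hypotheses of Theorem~\ref{thm:det}, assume also that $\Omega$ is connected, $K<1/2$ and $|V_n|\ge2$. Then $|u|_\alpha\lesssim\|u\|_{1,p}$ holds uniformly in $n$ if and only if $\eps_n^{1-\alpha}(\Lambda_n^-)^{-1/p}$ is bounded.
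\end{corollary}

\begin{proof}
Preimages under $T_n$ of distinct vertices $x,y$ are within distance $2\eps_n\mathbf d_n(x,y)$. Morrey's inequality for $v$ and \eqref{eq:pointwise} give
\[
|u(x)-u(y)|\lesssim\big((\eps_n\mathbf d_n(x,y))^\alpha+\eps_n(\Lambda_n^-)^{-1/p}\big)\|u\|_{1,p}.
\]
Since $\mathbf d_n(x,y)\ge1$, the condition is sufficient. As $K<1/2$, the graph is connected. So the indicator of a lightest vertex has $|u|_\alpha=\eps_n^{-\alpha}$, which proves necessity.
\end{proof}

\subsection{Graph Sobolev inequalities for random point clouds}

We return to the random setting. Put
\[
\beta:=1-\frac1p+\frac d{(d-1)q}.
\]
In the critical case $\beta=1-\frac{p-1}{(d-1)p}$ and $\eps n^\gamma\lambda^{1/p+1/q}=\lambda^{2/p}$.

\begin{theorem}\label{thm:rand}
In the random setting there are constants $0<\omega_-<\omega_+$ such that, almost surely, the following holds for all large $n$ and all $\eps\le1$ with $\lambda\ge\lambda_0$.
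\begin{enumerate}
\item[(a)] If $\gamma<1/d$, then $C_n^\circ(\eps)\asymp1+\eps n^\gamma$.
\item[(b)] If $\gamma=1/d$, then
\[
C_n^\circ(\eps)\asymp\begin{cases}\lambda^{2/p}(\log n/\lambda)^\beta,&\lambda\le\omega_-\log n,\\ \lambda^{1/d},&\lambda\ge\omega_+\log n.\end{cases}
\]
In the remaining range, $(\log n)^{1/d}\lesssim C_n^\circ(\eps)\lesssim(\log n)^{2/p}$.
\end{enumerate}
The implied constants are deterministic.
\end{theorem}

\begin{proof}
For $\lambda\ge\omega_+\log n$, apply Lemma~\ref{lem:dense} and Theorem~\ref{thm:det}. So let $\lambda\le\omega_+\log n$, and work on the typical events of Section~\ref{sec:geo}. Write
\[
\cD_\eps(u):=\sum_{E(\GG_{n,\eps})}|\nabla u|^p=\tfrac12n\lambda\eps^p\,\GE^p_{n,\eps}(u).
\]

\emph{Step 1: averaging over cells.} Fix a chart. For an occupied cell $a$, let $|a|$ be its number of points and $\bar u(a)$ the mean of $u$ over them. For $x\in a$, Jensen's inequality gives $|u(x)-\bar u(a)|^p\le|a|^{-1}\sum_{y\in a}|u(x)-u(y)|^p$. Since cells are cliques and $H$ has bounded degree, it follows that
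\begin{equation}\label{eq:avg}
\sum_a\sum_{x\in a}|u(x)-\bar u(a)|^p+\sum_{E(H)}|\nabla\bar u|^p\lesssim\cD_\eps(u).
\end{equation}
We also have
\begin{equation}\label{eq:strong}
\sum_{E'}|\nabla\bar u|^p\lesssim\lambda^{-2}\cD_\eps(u).
\end{equation}
For $\lambda\le\lambda_1$ this follows from \eqref{eq:avg}. For $\lambda>\lambda_1$, the ends of an edge of $E'$ are joined by a chain of boundedly many face-adjacent cells, each with $\gtrsim\lambda$ points. Consecutive cells $a,b$ are completely joined in $\GG_{n,\eps}$, and $|\bar u(a)-\bar u(b)|^p\le(|a||b|)^{-1}\sum_{x\in a,y\in b}|u(x)-u(y)|^p$. Summing gives \eqref{eq:strong}.

\emph{Step 2: the upper bound.} Choose $\varphi:\BB\to[0,1]$ that equals $1$ on the blocks meeting $\Phi((0,\frac12)^d)$, vanishes on the faces $\{z_i=m\}$, and has $|\nabla\varphi|\lesssim\eps$. Let $H'$ be the union of the components of $H$ whose traces have diameter at least $2L$. Define $f=\varphi|\bar u|$ on $H'$. On an edge $ab$ we have $|\nabla f|\le|\nabla\bar u|+C\eps|\bar u(a)|$. All vertices of $H$ have mass at least $1/n$, and the ends of edges in $E'$ have mass $\gtrsim\eps^d$. So \eqref{eq:avg} and \eqref{eq:strong} give
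\begin{equation}\label{eq:f}
\sum_{E(H')}|\nabla f|^p\lesssim n\lambda\eps^p\|u\|_{1,p}^p,\qquad \eps^{d-p}\sum_{E'\cap E(H')}|\nabla f|^p\lesssim\|u\|_{1,p}^p .
\end{equation}

By Lemma~\ref{lem:comb}(a) and (c), Lemma~\ref{lem:open} applies to $H'$ with $\varrho\asymp L$ and $\mathfrak m\asymp\eps^dL^{d/(d-1)}$. It gives a function $g$ with
\[
\|f-g\|_{L^q(\nu)}\lesssim\eps n^\gamma\lambda^{1/p+1/q}L^\beta\,\|u\|_{1,p}.
\]
For $t\ge0$, each component $A$ of $\{g>t\}$ is large, and its trace avoids the faces $\{z_i=m\}$. By Lemma~\ref{lem:comb}(a) and (b), $\nu(A)^{1-1/d}\lesssim\eps^{d-1}|\partial'A|$. Summing over components verifies the hypothesis of Lemma~\ref{lem:trunc}. With \eqref{eq:f} we obtain $\|g\|_{L^q(\nu)}\lesssim\|u\|_{1,p}$. Finally, by \eqref{eq:avg}, the $L^q(\mu_n)$ norm of $u-\bar u$ on $U$ is at most $Cn^{-1/q}\cD_\eps(u)^{1/p}\lesssim\eps n^\gamma\lambda^{1/p}\|u\|_{1,p}$.

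The component $\cC$ has diameter at least $c$, and $L\eps\to0$. By \eqref{eq:chart}, each point of $\cC$ therefore lies, for some chart, in a cell of $H'$ on which $\varphi=1$. Summing over charts gives
\begin{equation}\label{eq:upper}
C_n^\circ(\eps)\lesssim1+\eps n^\gamma\lambda^{1/p+1/q}(\log n/\lambda)^\beta .
\end{equation}
This proves the upper bounds in (b). If $\gamma<1/d$, the last term and $\eps n^\gamma$ both tend to zero uniformly in our range. Since $u=\mathbf 1_\cC$ gives $C_n^\circ(\eps)\ge1$, part (a) follows.

\emph{Step 3: test functions.} Let $0\le u\le1$ be supported on $\plog$ vertices of $\cC$ and equal to $1$ on at least $k$ of them. Let $\cD_\eps(u)\le\Delta$, where $1/\Delta\le\plog$. As $\eps\plog\to0$, we have $\|u\|_{1,p}\lesssim\eps^{-1}(\Delta/(n\lambda))^{1/p}$. Hence
\begin{equation}\label{eq:test}
C_n^\circ(\eps)\gtrsim\eps n^\gamma\lambda^{1/p}k^{1/q}\Delta^{-1/p}.
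\end{equation}
The indicator of one vertex has $\Delta=O(\log n)$ by Lemma~\ref{lem:giant}. This gives the lower bound in (b) when $\lambda\asymp\log n$.

\emph{Step 4: a cluster on a thin path.} Let $\lambda\le\omega_-\log n$, and measure lengths in units of $\eps$. Put $t=\lfloor\delta\log n/\lambda\rfloor$, where $\delta$ is a small constant. Taking $\omega_-$ much smaller than $\delta$ makes $t$ as large as we need. Put $r_1=t^{1/(d-1)}$ and $r_2=(\log n)^5$, and define
\[
Q=[-r_1,0]\times[-\tfrac{r_1}2,\tfrac{r_1}2]^{d-1},\qquad Q'=[t,t+r_2]\times[-\tfrac{r_2}2,\tfrac{r_2}2]^{d-1}.
\]
Let $Z$ consist of the points outside $Q\cup Q'$ that are within distance $2$ of $Q$ or of the segment from $0$ to $te_1$. Its volume is $O(t)$. It contains the balls $B_j=B((\frac j2-\frac14)e_1,\frac18)$ for $1\le j\le2t$. In a translate of this picture lying in $\Omega$, consider three independent events for the Poisson process.
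\begin{enumerate}
\item Each $B_j$ holds exactly one point, and $Z$ holds no others. This has probability at least $e^{-C\lambda t}\ge n^{-C\delta}$.
\item There is a path in $Q'$ from $B(te_1,\frac12)$ to $B((t+r_2)e_1,\frac12)$. By Lemma~\ref{lem:conn}, this has probability at least $c$.
\item At least $c\lambda r_1^d$ points of $Q$ are joined within $Q$ to a point of $B(0,\frac12)$. By Lemma~\ref{lem:conn} and the Mecke formula \cite{LP}, the number of such points has mean $\gtrsim\lambda r_1^d$. It is at most the number of points in $Q$, so its second moment is $\lesssim(\lambda r_1^d)^2$. By the Paley--Zygmund inequality, this event has probability at least $c$.
\end{enumerate}
There are $n/\plog$ disjoint translates in $\Omega$. For small $\delta$, typically all three events occur in one of them. By Lemma~\ref{lem:giant}, the points in the $B_j$ and those counted in the third event then belong to $\cC$.

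Define $u(x)=\min\{1,(t-2-x_1)_+/(t-4)\}$ on the points of $\cC$ in $Q\cup\bigcup_jB_j$, and $u=0$ elsewhere. The only edges with $\nabla u\ne0$ join points of the $B_j$. There are $O(t)$ such edges, so $\cD_\eps(u)\lesssim t^{1-p}$. Apply \eqref{eq:test} with $k\asymp\lambda t^{d/(d-1)}$ and $\Delta\asymp t^{1-p}$. The result matches the last term of \eqref{eq:upper}.
\end{proof}

\begin{corollary}\label{cor:hit}
In the random setting the following holds almost surely.
\begin{enumerate}
\item[(a)] Let $\gamma<1/d$, and let $(\eps_n)$ be any sequence, possibly depending on the sample. Then $C_n(\eps_n)$ is bounded if and only if $\eps_nn^\gamma$ is bounded and $\eps_n\ge s_n$ for all large $n$. In particular $C_n(s_n)$ is bounded.
\item[(b)] If $\gamma=1/d$, then $\inf_{\eps\le1}C_n(\eps)\asymp(\log n)^{1/d}$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\lambda=\lambda_0$. There are $\asymp n$ disjoint balls of radius $2\eps$ in $\Omega$. Each holds exactly one Poisson point, lying within $\eps$ of its centre, with probability at least $c$. So typically there is an isolated vertex. With Lemma~\ref{lem:dense} this gives $\lambda_0<ns_n^d\le\omega_+\log n$.

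If $\eps<s_n$, this isolated vertex or Lemma~\ref{lem:giant} provides a component with $\plog$ vertices. Its indicator gives $C_n(\eps)\ge n^\gamma/\plog$. If $\eps\ge s_n$, then $C_n(\eps)=C_n^\circ(\eps)$ and Theorem~\ref{thm:rand} applies. For (b), note that $\beta\ge1/d$ and $2/p\ge1/d$.
\end{proof}

\subsection{The critical exponent near the connectivity threshold}

It remains to locate the change between the two formulas in Theorem~\ref{thm:rand}(b).

\begin{theorem}\label{thm:jump}
In the random setting, let $\gamma=1/d$ and $0<\delta<1$. With probability tending to one, \eqref{eq:crit} holds for all $\eps\le1$ with $\lambda\ge\lambda_0$. The implied constants may depend on $\delta$.
\end{theorem}

\begin{proof}
Measure lengths in units of $(\log n/n)^{1/d}$, and put $\eps_\pm=\omega_\pm^{1/d}$. We may decrease $\omega_-$ and increase $\omega_+$. We will show that $s_n\in[\eps_-,\eps_+]$, so by Theorem~\ref{thm:rand} only this interval needs attention.

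Fix a $\kappa$-tiling with $\kappa=\delta\eps_-/20$, and a large constant $N$ to be chosen below. A \emph{patch} is a non-empty union of tiles of diameter at most $N$. Each tile lies in boundedly many patches. Define
\[
\cM_t(S)=\{x\in\Omega\setminus S:\dist(x,S)\le t\},\qquad Z(t)=\sum_{\text{patches }S}e^{-n\mu(\cM_t(S))},
\]
and let $\tau=\inf\{t:Z(t)\le1\}$.

Since $\Omega$ is connected, it contains a point at any given bounded distance from $S$. So \eqref{eq:dens} gives $n\mu(\cM_t(S))\ge ct^d\log n$, and
\[
n\mu(\cM_{t+\kappa}(S)\setminus\cM_t(S))\ge c_1\log n
\]
with $c_1=c_1(\kappa)>0$. For a single tile, $n\mu(\cM_t(S))\le C(t+\kappa)^d\log n$. Here $c$ and $C$ do not depend on $\kappa$ or $N$, and the number of tiles and the number of patches are both $\asymp n/\log n$. We can therefore fix $\omega_\pm$, independently of $\kappa$ and $N$, so that for large $n$
\begin{equation}\label{eq:Z}
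2\eps_-\le\tau\le\eps_+/2,\qquad Z(\tau+2\kappa)\le n^{-c_1},\qquad Z(\tau-2\kappa)\ge n^{c_1}.
\end{equation}

\emph{Step 1: above $\tau$.} Put $\eps_1=\tau+6\kappa$. Call a tile \emph{rich} if it holds at least $c_2\log n$ points, where $c_2$ is small. We claim that, with probability tending to one:
\begin{enumerate}
\item every tile holds $O(\log n)$ points;
\item every ball of radius $\log n$ meets at most $N_0$ tiles that are not rich, where $N_0$ depends on $\kappa$ but not on $N$;
\item for every patch $S$, the set $\cM_{\tau+2\kappa}(S)$ meets a rich tile.
\end{enumerate}
The first claim is Chernoff's bound. For the second, $j$ given tiles hold less than half their expected total with probability at most $n^{-c(\kappa)j}$, and there are $n\plog$ ways to choose $j$ tiles meeting a common ball.

If the third claim fails for $S$, then $\cM_{\tau+2\kappa}(S)$ holds at most $k=Cc_2\log n$ points. Their expected number is $w=n\mu(\cM_{\tau+2\kappa}(S))\asymp\log n$. For small $c_2$ this has probability at most $e^{-w}(ew/k)^k\le e^{-w}n^{c_1/2}$. Now sum over $S$ and use \eqref{eq:Z}.

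Call two tiles \emph{linked} if each point of one is within $\eps_1$ of each point of the other. By the third claim, every patch contains a tile linked to a rich tile outside the patch. Starting from any tile $P$, add such rich tiles until the diameter exceeds $N$. This gives a chain of linked tiles from $P$, all rich except possibly $P$, that reaches distance $N/2$ from any given point of $P$.

Let $P,P'$ be tiles within distance $\eps_+$ of each other. Pick $x_0\in P$ and a chart satisfying \eqref{eq:chart} at $x_0$. Consider the images under $\Phi$ of the shells
\[
\{\xi:4jM\eps_+<|\xi-\Phi^{-1}(x_0)|_\infty<(4j+2)M\eps_+\},\qquad1\le j\le N_0+1,
\]
intersected with $U$. Each is connected because $d\ge2$, and no tile meets two of them. So one of them meets only rich tiles. Tiles whose closures meet are linked, so the tiles meeting this shell are joined to each other by chains. If $N$ is large in terms of $N_0,M,\eps_+$, the chains from $P$ and from $P'$ both meet this shell. Hence $P$ and $P'$ are joined by a chain of boundedly many linked tiles whose intermediate tiles are rich.

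For $x\in P$ and $y\in P'$, apply the triangle inequality along this chain, and average over the choice of one point in each intermediate tile. By the first claim, summing over $x,y,P,P'$ gives
\[
\cD_{\eps_+}(u)\lesssim\cD_{\eps_1}(u)\qquad\text{for all }u.
\]
The graph at scale $\eps_+$ is connected, so $s_n\le\eps_1$. Moreover $C_n(\eps)\lesssim C_n(\eps_+)\asymp(\log n)^{1/d}$ for all $\eps\in[\eps_1,\eps_+]$.

\emph{Step 2: below $\tau$.} Put $t=\tau-2\kappa$. By \eqref{eq:Z} there is a family of patches, at mutual distance at least $(\log n)^6$, that contributes at least $n^{c_1/2}$ to $Z(t)$. For the Poisson process, $S$ is occupied and $\cM_t(S)$ is empty with probability at least $\frac12e^{-n\mu(\cM_t(S))}$. These events are independent over the family, so typically one of them occurs. Thus $s_n\ge t$.

Now fix $\eps\in[\eps_-/2,\tau-5\kappa]$ and a patch $S$ of the family. By the uniform cone property of $\Omega$ there is a unit vector $e$ such that $B(y+se,c_3s)\subset\Omega$ for all $y\in\overline S$ and $0<s\le2(\log n)^5$. Here $c_3\le1/10$ is a constant. Let $y$ maximise $\langle\cdot,e\rangle$ on $\overline S$, so that $\dist(y+se,S)=s$. Let $B_j=B(y+\ell_je,c_3\kappa)$, where
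\[
\ell_1=\kappa,\qquad \ell_j=\tfrac12(\kappa+j\eps)\quad\text{for }j\ge2,
\]
stopping when $\ell_j$ first exceeds $(\log n)^5$. Consider the following event.
\begin{itemize}
\item The set $\cM_t(S)\setminus\bigcup_jB_j$ is empty of points.
\item The balls $B_1,B_2\subset\cM_t(S)$ each hold exactly one point, $y_1$ and $y_2$.
\item Every other $B_j$ is occupied.
\item A fixed tile of $S$ with $y$ in its closure holds at least half its expected number of points.
\end{itemize}
The last two conditions hold with probability $1-o(1)$, and $n\mu(B_j)\asymp\log n$. So the event has probability at least $e^{-n\mu(\cM_t(S))}$. As before, typically it occurs for some patch of the family.

On this event, the points of the chosen tile are adjacent to $y_1$, and the balls $B_j$ carry a path of diameter $\gtrsim(\log n)^5$. By Lemma~\ref{lem:giant} all these points lie in $\cC$. The only edge leaving $(V_n\cap S)\cup\{y_1\}$ is $y_1y_2$. Indeed, all neighbours of this set lie in $S\cup\cM_t(S)$, the balls $B_j$ with $j\ge2$ are more than $\eps$ from $S$, and those with $j\ge3$ are more than $\eps$ from $B_1$. Apply \eqref{eq:test} to the indicator of the intersection of this set with $\cC$, with $k\asymp\log n$ and $\Delta=1$. This gives $C_n^\circ(\eps)\gtrsim(\log n)^{2/p}$. By Remark~\ref{rem:typ} the bound holds simultaneously for all $\eps\in[\eps_-,\tau-6\kappa]$.

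\emph{Conclusion.} We have $\tau-2\kappa\le s_n\le\tau+6\kappa$, and so $\delta s_n\ge20\kappa$. Hence $(1-\delta)s_n\le\tau-6\kappa$ and $(1+\delta)s_n\ge\eps_1$. Theorem~\ref{thm:rand}(b) supplies the matching bounds in both ranges.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Choice of the length scale}

The experiments in \cite{ST} favour length scales near the connectivity threshold. Corollary~\ref{cor:hit} shows that subcritical $L^q$ control is available at the threshold itself. After discarding the small components, it persists at bounded mean degree.

For constant $\rho$ the percolation threshold is a true limit. If $\lambda\rho<\lambda_c$ is fixed, then with high probability all components have $O(\log n)$ vertices \cite[Chapter 10]{Penrose}. In that case $C_n^\circ(\eps)\gtrsim(n/\log n)^\gamma$.

At the critical exponent no length scale gives a uniform inequality for random points. The smallest possible order, $(\log n)^{1/d}$, is reached at $(1+\delta)s_n$ for any fixed $\delta>0$.

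\subsection{Future work}

We leave three cases open. In the deterministic setting we do not treat $K=R/2$. At the critical exponent, for $\eps=(1+o(1))s_n$, we have only the two bounds in Theorem~\ref{thm:rand}(b). For non-constant $\rho$ we do not treat length scales at which only part of $\Omega$ percolates.

\appendix

\section{Local connectivity near a Lipschitz boundary}\label{app:loc}

Here lengths are measured in units of $\eps$, and paths have steps of length at most one. We use the following result of Penrose and Pisztora \cite{PP}; see also \cite[Proposition 10.13]{Penrose}. Let $d\ge2$ and $\lambda'>\lambda_c$, and take a Poisson process of intensity $\lambda'$ in a cube of side $s$. With probability at least $1-Ce^{-cs}$, some component comes within distance one of every face, and no other component has $\ell^\infty$ diameter above $s/4$. We then call the cube \emph{crossed}, and call that component its main component.

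\begin{lemma}\label{lem:conn}
Given $\lambda'>\lambda_c$ and $M'\ge1$, there are $r_0,\pi_0>0$ with the following property. Let $r\ge r_0$. Let $F$ be a union of at most $(5r)^d$ closed cubes of a grid of side $r$, connected through common faces. Let $\Psi$ be an $M'$-bi-Lipschitz homeomorphism of $\RR^d$, and let $y,y'\in\Psi(F)$. Then a Poisson process of intensity at least $\lambda'$ in $\Psi(F)$ contains a path from $B(y,\frac12)$ to $B(y',\frac12)$ with probability at least $\pi_0$.
\end{lemma}

\begin{proof}
The event is increasing, so we may take the intensity equal to $\lambda'$. Join $\Psi^{-1}(y)$ to $\Psi^{-1}(y')$ by segments through the centres of distinct face-adjacent cubes of $F$. Spend time $M'\sqrt d\,r$ on each segment, and apply $\Psi$. We obtain a $1$-Lipschitz curve $\Gamma:[0,t_*]\to\Psi(F)$ with $2r\le t_*\le Cr^{d+1}$ and
\[
B(\Gamma(t),c_0w(t))\subset\Psi(F),\qquad w(t):=\min\{t,t_*-t,r\},\qquad c_0:=(2M'^2\sqrt d)^{-1}.
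\]

Let $t_0$ be a large integer constant. Put $b_i=c_0w(t_i)/\sqrt d$ and $t_{i+1}=t_i+b_i/10$, stopping at the first index $I$ with $t_I\ge t_*-t_0$. Let $Q_i$ and $Q_i'$ be the cubes centred at $\Gamma(t_i)$ with sides $b_i$ and $b_i/2$. They lie in $\Psi(F)$. Since $|b_{i+1}-b_i|\le b_i/10$, we have $Q_i'\subset Q_i\cap Q_{i+1}$.

The probability that one of these cubes is not crossed is at most $C(e^{-ct_0}+t_*e^{-cr})$. This is at most $1/2$ if $t_0$ and then $r_0$ are large. If all are crossed, the main component of $Q_i'$ has diameter at least $b_i/2-2>\max\{b_i,b_{i+1}\}/4$. So it lies in the main components of both $Q_i$ and $Q_{i+1}$. Hence, with probability at least $1/2$, there is a path from $Q_0$ to $Q_I$.

Both $Q_0$ and $Q_I$ have bounded side. Divide them into boundedly many equal cubes of diameter at most $1/4$. Require that each of these is occupied. Require the same of the balls of radius $c_0/4$ about $\Gamma(j/4)$ and $\Gamma(t_*-j/4)$, for $1\le j\le4t_0$. These are boundedly many increasing events, each of probability at least $c$. Together they extend any path from $Q_0$ to $Q_I$ to the required one. The Harris--FKG inequality \cite{LP} completes the proof.
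\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
We may assume that $r$ is large. Rescale the chart coordinates so that cells have side one. The chart becomes an $M'$-bi-Lipschitz map $\Psi$, and each block consists of $r^d$ cubes of side $r$. Fix $\lambda'$ with $\lambda_c<\lambda'<\lambda_0\operatorname{ess\,inf}\rho$.

Since $m\ge9$, there are at least $r$ disjoint rows of $5r$ such cubes leading from $Q_z^0$ to a block at distance $4$ from $z$. Apply Lemma~\ref{lem:conn} to each row, with $y,y'$ the images of the centres of its end cubes. Except with probability $(1-\pi_0)^r$, some row carries a path between its end cubes. Let $\sigma_z$ be the cell where this path starts.

For $0\le j\le r$, let $D_j$ be $Q_z^1$ enlarged, within the chart, by $j$ layers of cubes of side $r$. Then $D_r=Q_z^2$. Each layer $F_j=D_j\setminus D_{j-1}$ is connected through faces. Indeed, it is a union of boxes, at least one for each coordinate direction, and boxes for different directions intersect. Since $r>M'$, no edge jumps over a layer.

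Fix two cells $a,b$ in $Q_z^1$. Let $\mathcal A_j$ be the event that both are occupied and that their components in $D_{j-1}$ both have a neighbour in $F_j$. Let $\mathcal J_j$ be the event that they are joined in $D_j$. Condition on the points in $D_{j-1}$. We use a sprinkling argument. Write the process in $F_j$ as a union of independent Poisson processes $\cP'\cup\cP''$, where $\cP''$ has constant intensity $\lambda'$. Given the union, each point belongs to $\cP'$ independently with probability at least
\[
\vartheta:=1-\lambda'/(\lambda_0\operatorname{ess\,inf}\rho)>0 .
\]
So, given $\mathcal A_j$, both components have a neighbour in $\cP'$ with probability at least $\vartheta^2$. Given any $\cP'$ that contains two such neighbours, Lemma~\ref{lem:conn} shows that $\cP''$ joins them with probability at least $\pi_0$. Conditionally on the points in $D_{j-1}$, we therefore have
\[
\PP(\mathcal A_j\cap\mathcal J_j)\ge\vartheta^2\pi_0\,\PP(\mathcal A_j),\qquad\text{and so}\qquad\PP(\mathcal A_j\setminus\mathcal J_j)\le1-\vartheta^2\pi_0 .
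\]

The event $\mathcal A_j\setminus\mathcal J_j$ depends only on the points in $D_j$. If the components of $a$ and $b$ both leave $Q_z^2$, but $a$ and $b$ are not joined in $Q_z^2$, then this event occurs for every $j=1,\dots,r$. That has probability at most $(1-\vartheta^2\pi_0)^r$. A union bound over the at most $(3r^2)^{2d}$ pairs of cells completes the proof.
\end{proof}

\section{A counterexample beyond half the range of the kernel}\label{app:counter}

Let $R<\infty$ and $K>R/2$. Choose $\delta>0$ with $(R+3\delta)/2<\min\{K,R\}$. Fix $x_0\in\Omega$, let $\eps_n\to0$, and put $\varrho_n=\eps_n$. Let $V_n$ be a maximal $\delta\eps_n$-separated subset of
\[
\Omega\setminus\{x:\varrho_n<|x-x_0|<\varrho_n+(R+\delta)\eps_n\}.
\]
Let $T_n$ be a nearest-point map, and put $\mu_n=T_n\#\mu$. For large $n$, every point of $\Omega$ is within $(R+3\delta)\eps_n/2$ of $V_n$, so (i) holds. All masses are $\asymp\eps_n^d$, so $\eps_n(\Lambda_n^-)^{-\gamma}$ is bounded. However, the indicator $u$ of the vertices with $|x-x_0|\le\varrho_n$ has zero variation. Thus $C_n(\eps_n)\gtrsim\varrho_n^{-d\gamma}\to\infty$, and Theorem~\ref{thm:det} fails for this $K$.

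If $p<d$ and $\Omega$ is connected, the example can be made connected. Take $\varrho_n=\eps_n^{1-p/d}$ and add one vertex in the middle of the empty shell. The edges of positive weight now form a connected graph. The same function has $\GE^p_{n,\eps_n}(u)\lesssim\eps_n^{d-p}=\varrho_n^d$, so again $C_n(\eps_n)\gtrsim\varrho_n^{-d\gamma}\to\infty$. Connectivity, which suffices for random points by Corollary~\ref{cor:hit}, therefore does not suffice for deterministic ones.

\end{document}
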